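\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[The $p$-rank bound for automorphism groups of curves]
{A short proof of the quartic $p$-rank bound for automorphism groups of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an automorphism group of a curve $\cX$ of genus at least $2$ and $p$-rank
$\gamma>0$ in characteristic $p$. Giulietti, Korchm\'aros and Timpanella proved that
\[
|\Gamma|\le 24\left(\frac{p}{p-1}\right)^4\gamma^4
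\]
as soon as some point has a $\Gamma$-orbit of length at least $3$ and a wild inertia group
with rational quotient curve. We give a short proof, valid for every $p$, which rests on two
estimates involving the order $s$ of that wild inertia group. The pointwise stabilizer of three
points of the orbit has order at most $2s$; and, for $s\ge 3$, the order of $\Gamma$ is at most
$24s(s+1)(\g-1)$, where $\g$ is the genus.
\end{abstract}

\maketitle

\noindent{\em Keywords}: algebraic curve, automorphism group, $p$-rank, wild ramification.

\smallskip
\noindent{\em Subject classifications}: 14H37, 14H05.

\section{Introduction}

Hurwitz showed that a complex curve of genus $\g\ge2$ has no more than $84(\g-1)$
automorphisms. In characteristic $p>0$, wild ramification makes room for far larger groups, and
the general bound, due to Stichtenoth \cite{St73}, has degree four in $\g$.

The largest groups occur on curves whose $p$-rank $\gamma$ is zero \cite{Henn}. At the other
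extreme $\gamma=\g$, Nakajima \cite{Nak} found a quadratic bound in $\g$, and its exponent was
recently lowered by Korchm\'aros and Timpanella \cite{KT}. For odd $p$, a quadratic bound holds
whenever $\gamma>0$. This was shown for even genus by Giulietti and Korchm\'aros \cite{GK}, and
in general by Tafazolian \cite{Taf}, whose argument uses the classification of finite simple
groups.

One may also ask for a bound in which the genus does not appear. No such bound holds for all
curves, but Giulietti, Korchm\'aros and Timpanella obtained the following.

\begin{theorem}[{\cite[Theorem 1.1]{GKT}}]\label{main}
Over an algebraically closed field $\K$ of characteristic $p>0$, consider an irreducible
non-singular projective curve $\cX$ of genus $\g\ge2$, a group $\Gamma\le\aut(\cX)$ and a point
$P\in\cX$. Write $S_P$ for the Sylow $p$-subgroup of the stabilizer $\Gamma_P$, and suppose that
\begin{itemize}
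\item[(*)] $\cX/S_P$ is rational;
\item[(**)] the $p$-rank $\gamma$ of $\cX$ is positive.
\end{itemize}
If no subgroup of index at most $2$ in $\Gamma$ fixes $P$, that is, if the $\Gamma$-orbit
$\Delta$ of $P$ has at least three points, then
\begin{equation}\label{bound}
|\Gamma|\le 24\left(\frac{p}{p-1}\right)^4\gamma^4 .
\end{equation}
\end{theorem}

Our aim is a short proof of Theorem \ref{main}. As in \cite{GKT}, there are two cases: either
$S_P$ meets each of its conjugates $S_Q$, $Q\in\Delta$, non-trivially (Case (A)), or it does not
(Case (B)).

In \cite{GKT} both cases branch further. Case (A) is divided according to the transitivity of
$S_P$ on $\Delta\setminus\{P\}$ and the genus of $\cX/(S_P\cap S_Q)$, and it uses the bound
$4\g+4$ for abelian groups. Case (B) runs through Stichtenoth's four configurations of short
orbits, quoting quadratic bounds for two of them. The last configuration is divided again
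according to the short orbits of $S_P$ and the second ramification group, with separate
computations for $|S_P|=3,4,5$.

Here each case follows from one inequality. In Case (A) we exhibit a function of degree at most
$2|S_P|$ which is invariant under the stabilizer of three points (Lemma \ref{three}). In Case (B)
we use a Hurwitz type bound which needs neither (*) nor (**) (Proposition \ref{wild}). Apart from
the finiteness of $\aut(\cX)$, we quote only the four textbook results of
Section \ref{background}.

\begin{remark}
Besides the division into two cases, we take from \cite{GKT} the short
Lemmas \ref{ds} and \ref{genus}, and the integers $v$, $N$, $\ell$ of Section \ref{caseB} with
the relations \eqref{rel} among them. All of these are proved again below. The divisibility
in Lemma \ref{local} is classical; see \cite[Chapter IV, \S2]{Serre} and
\cite[Lemma 11.82]{HKT}. An inequality close to the second claim of that lemma is derived, for
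odd $p$ and under further hypotheses, in \cite[Section 4]{Taf}. Divisors like those in
\eqref{divs} are familiar from the study of Galois points \cite{Fuk}. What we add is
Lemma \ref{three}, and the use of \eqref{key} to avoid the subdivisions of Case (B).
\end{remark}

\section{Background on curves and their automorphisms}\label{background}

Throughout, $\cX$ is an irreducible non-singular projective curve over $\K$, of genus $\g\ge2$
and $p$-rank $\gamma$, and $\Gamma$ is a subgroup of the finite group $\aut(\cX)$. It acts on the
function field $\K(\cX)$ by $\alpha(f)=f\circ\alpha^{-1}$. An orbit of a group is \emph{short} if
its points have non-trivial stabilizers in that group. We write $z_R$ for a local parameter at a
point $R$.

\begin{result}[{\cite[Chapter IV, \S2]{Serre}, \cite[Theorem 11.49]{HKT}}]\label{stab}
The map $\theta_R:\Gamma_R\to\K^*$, $\alpha\mapsto(\alpha(z_R)/z_R)(R)$, is a homomorphism
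independent of $z_R$. Its kernel $S_R$ is the unique Sylow $p$-subgroup of $\Gamma_R$, and $S_R$
has a cyclic complement in $\Gamma_R$.
\end{result}

\begin{result}[Hurwitz and Hilbert formulas; {\cite[Theorem 3.4.13]{St},
\cite[Chapter IV, \S1]{Serre}}]\label{hurwitz}
If $\cX/\Gamma$ has genus $\bar\g$, then
\[
2\g-2=|\Gamma|(2\bar\g-2)+\sum_{R\in\cX}d_R,\qquad
d_R=\sum_{1\ne\alpha\in\Gamma_R}\ord_R(\alpha(z_R)-z_R).
\]
The summands of $d_R$ do not depend on $z_R$.
\end{result}

A summand of $d_R$ equals $1$ for $\alpha\notin S_R$ and is at least $2$ for $\alpha\in S_R$. So
$d_R=|\Gamma_R|-1$ if $S_R$ is trivial, and $d_R\ge|\Gamma_R|$ otherwise.

\begin{result}[Deuring--Shafarevich formula; {\cite[Theorem 11.62]{HKT}}]\label{deuring}
If $S\le\aut(\cX)$ is a $p$-group and $\cX/S$ has $p$-rank $\bar\gamma$, then
\[
\gamma-1=|S|(\bar\gamma-1)+\sum_{\Omega}(|S|-|\Omega|),
\]
where $\Omega$ ranges over the short orbits of $S$.
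\end{result}

\begin{result}[Riemann's inequality; {\cite[Corollary 3.11.4]{St}}]\label{riemann}
If $\K(\cX)=\K(x,y)$ with $x,y$ non-constant, then
$\g\le([\K(\cX):\K(x)]-1)([\K(\cX):\K(y)]-1)$.
\end{result}

\section{Consequences of hypotheses (*) and (**)}

From now on $P$ is a point of $\cX$, $\Delta$ is its $\Gamma$-orbit, and $s=|S_P|$. For
$Q\in\Delta$ the group $S_Q$ is conjugate to $S_P$. Hence $|S_Q|=s$, and (*) makes $\cX/S_Q$
rational as well.

\begin{lemma}\label{ds}
Under {\rm(*)} and {\rm(**)} we have $s\le\frac{p}{p-1}\gamma$, and the short orbits of $S_P$
contain at most $\frac{\gamma}{p-1}$ points besides $P$.
\end{lemma}

\begin{proof}
In Result \ref{deuring} for $S_P$ we have $\bar\gamma=0$, and the orbit $\{P\}$ contributes
$s-1$. Thus $\gamma=\sum(s-|\Omega|)$, summed over the short orbits $\Omega\ne\{P\}$. By (**) the
sum is not empty. Since $|\Omega|\le s/p$, each term is at least $\frac{p-1}{p}s$, and also at
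least $(p-1)|\Omega|$.
\end{proof}

\begin{lemma}\label{genus}
If {\rm(*)} holds and $S_P\cap S_Q=1$ for some $Q\in\Delta$, then $\g\le(s-1)^2$.
\end{lemma}

\begin{proof}
Let $\K(x)$ and $\K(y)$ be the fixed fields of $S_P$ and $S_Q$. By Galois theory, their
compositum $\K(x,y)$ is the fixed field of $S_P\cap S_Q$, which is $\K(\cX)$. Now apply
Result \ref{riemann}.
\end{proof}

\section{Case (A): $S_P\cap S_Q\ne1$ for every $Q\in\Delta$}\label{caseA}

In this case $\Delta$ is small by Lemma \ref{ds}, so it suffices to bound the stabilizer of a few
of its points. The next lemma does so using (*) alone.

\begin{lemma}\label{three}
Assume {\rm(*)}. If $P,Q,R$ are distinct points of $\Delta$, then
$G=\Gamma_P\cap\Gamma_Q\cap\Gamma_R$ has order at most $2s$.
\end{lemma}

\begin{proof}
The points $P$ and $Q$ have distinct images on the rational curve $\cX/S_P$. Take a coordinate
$x$ on that curve with its pole under $P$ and its zero under $Q$. Define $y$ in the same way,
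with $P$ and $Q$ interchanged. On $\cX$,
\begin{equation}\label{divs}
\dv(x)=\sum_{\sigma\in S_P}\sigma(Q)-sP,\qquad
\dv(y)=\sum_{\sigma\in S_Q}\sigma(P)-sQ .
\end{equation}
The group $G$ fixes $P$ and $Q$ and normalizes $S_P$ and $S_Q$, so it preserves both divisors.

Every zero of $x$ has multiplicity $|S_P\cap\Gamma_Q|$, and every zero of $y$ has multiplicity
$|S_Q\cap\Gamma_P|$. By Result \ref{stab}, both numbers equal $|S_P\cap S_Q|$. Since $R$ is a
pole of neither $x$ nor $y$, one of the three functions
\[
x,\qquad y,\qquad x/y
\]
has neither a zero nor a pole at $R$. Call it $f$. It has a pole at $P$ or $Q$, so it is not
constant, and its degree is at most $2s$.

An element of $G$ preserves $\dv(f)$, and therefore multiplies $f$ by a constant. Evaluation at
$R$ shows that this constant is $1$. Thus $G$ fixes $\K(f)$ elementwise, and
$|G|\le[\K(\cX):\K(f)]\le2s$.
\end{proof}

\begin{proposition}\label{propA}
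Assume {\rm(*)}, {\rm(**)} and $|\Delta|\ge3$. In Case {\rm(A)},
\[
|\Gamma|<\frac{2}{p^3}\left(\frac{p}{p-1}\right)^4\gamma^4 .
\]
\end{proposition}

\begin{proof}
Put $n=|\Delta|$. All points of $\Delta$ lie in short orbits of $S_P$, so
$n-1\le\gamma/(p-1)$ by Lemma \ref{ds}. An ordered triple of distinct points of $\Delta$ has at
most $n(n-1)(n-2)<(n-1)^3$ images under $\Gamma$. By Lemmas \ref{three} and \ref{ds},
\[
|\Gamma|<2s(n-1)^3\le 2\cdot\frac{p\gamma}{p-1}\cdot\left(\frac{\gamma}{p-1}\right)^3.\qedhere
\]
\end{proof}

\section{Case (B): $S_P\cap S_Q=1$ for some $Q\in\Delta$}\label{caseB}

In this case the genus is small by Lemma \ref{genus}, so it suffices to bound $|\Gamma|/(\g-1)$
in terms of $s$. For this we assume only that $s\ge3$.

Write $\Gamma_P=S_P\rtimes H$ and $h=|H|$. For $1\ne\sigma\in S_P$ put
\[
j(\sigma)=\ord_P(\sigma(z_P)-z_P)-1\ge1 .
\]
Being independent of $z_P$, this number is invariant under conjugation in $\Gamma_P$. Define $a$
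and $b$ by
\[
ah=\sum_{1\ne\sigma\in S_P}j(\sigma),\qquad b=\sum_{1\ne\sigma\in S_P}(j(\sigma)-1).
\]

\begin{lemma}\label{local}
The number $a$ is a positive integer. Moreover, either $b=0$ or $b\ge h/2$.
\end{lemma}

\begin{proof}
The character $\theta=\theta_P$ is injective on $H$. As $p\nmid h$, the function
$z=\sum_{\eta\in H}\theta(\eta)^{-1}\eta(z_P)$ is a local parameter at $P$, and
$\eta(z)=\theta(\eta)z$ for all $\eta\in H$.

Take $1\ne\sigma\in S_P$, put $j=j(\sigma)$, and let $C$ be the centralizer of $\sigma$ in $H$.
For $\eta\in C$ we have $\eta(\sigma(z)-z)=\theta(\eta)(\sigma(z)-z)$. Comparing the
coefficients of $z^{j+1}$ gives $\theta(\eta)^j=1$. As $C$ is cyclic, $|C|$ divides $j$. Hence
the $h/|C|$ conjugates of $\sigma$ under $H$ together contribute a positive multiple of $h$ to
the first sum. This proves the first claim.

If $b\ne0$, choose $\sigma$ with $j\ge2$. Then $j-1\ge j/2$, so the same conjugates contribute at
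least $h/2$ to the second sum.
\end{proof}

\begin{proposition}\label{wild}
If $s\ge3$, then $|\Gamma|\le24\,s(s+1)(\g-1)$.
\end{proposition}

\begin{proof}
Put $v=ah-1=s-2+b$, so that $d_P=sh+v$. Since $v\ge1$, we have $v\ge(v+1)/2\ge h/2$. Dividing the
Hurwitz formula by $|\Gamma|$ gives
\begin{equation}\label{rh}
\frac{2\g-2}{|\Gamma|}=\frac{v}{sh}-1+\rho,\qquad
\rho=2\bar\g+\sum_R\frac{d_R}{|\Gamma_R|},
\end{equation}
where $R$ ranges over representatives of the short $\Gamma$-orbits other than $\Delta$. If
$\rho\ge1$, then $(2\g-2)/|\Gamma|\ge1/(2s)$, which is more than we claim.

Let $\rho<1$. Each term $d_R/|\Gamma_R|$ is either at least $1$ or equal to
$1-1/|\Gamma_R|\ge1/2$. So $\bar\g=0$, there is at most one such term, and $\rho=1-1/t$ for an
integer $t\ge1$. Now \eqref{rh} reads
\begin{equation}\label{order}
\frac{2\g-2}{|\Gamma|}=\frac{N}{sht},\qquad N=vt-sh,
\end{equation}
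and $N$ is a positive integer because $\g\ge2$. The integer $\ell=at-s$ satisfies
\begin{equation}\label{rel}
N=\ell h-t,\qquad aN=\ell(v+1)-(s+\ell)=\ell v-s .
\end{equation}
The first relation shows that $\ell\ge1$. The second can be written as
\begin{equation}\label{key}
aN+2=\underbrace{v+\dots+v}_{\ell-1}+\,b .
\end{equation}
Of the $\ell$ terms on the right only $b$ can vanish, and their sum is positive. So at least
$\max\{\ell-1,1\}\ge\ell/2$ of them are non-zero. Each non-zero term is at least $h/2$; for $b$
this is Lemma \ref{local}. Therefore
\[
\ell h\le4(aN+2)\le12aN .
\]
Together with $at=s+\ell\le(s+1)\ell$, this yields $aht\le(s+1)\ell h\le12(s+1)aN$. Hence
$ht/N\le12(s+1)$, and \eqref{order} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

In Case (A), Proposition \ref{propA} gives \eqref{bound}. In Case (B), Lemma \ref{genus} gives
$2\le\g\le(s-1)^2$, so that $s\ge3$ and $\g-1\le s(s-2)$. By Proposition \ref{wild} and
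Lemma \ref{ds},
\[
|\Gamma|\le24\,s^2(s+1)(s-2)<24\,s^4\le24\left(\frac{p}{p-1}\right)^4\gamma^4 .
\]
This completes the proof. \qed

\section{Sharpness of the estimates}

\begin{remark}
The curves of \cite[Section 7.3]{GKT} belong to Case (A) and have
$|\Gamma|>p^{-3}\bigl(\frac{p}{p-1}\bigr)^4\gamma^4$. So Proposition \ref{propA} is best possible
up to a factor $2$, in every characteristic.
\end{remark}

\begin{remark}
For a power $q\ge3$ of $p$, the Hermitian curve $y^{q+1}=x^q-x$ has genus $q(q-1)/2$ and a group
$\Gamma$ of automorphisms of order $q(q-1)(q+1)^2$, with $s=q$ at the point at infinity; see
\cite[Section 7.3]{GKT}. Here $|\Gamma|>2s(s+1)(\g-1)$. So Proposition \ref{wild} is best
possible up to an absolute constant.
\end{remark}

\begin{remark}
The constant $24$ can be replaced by $16$ in Proposition \ref{wild}, and hence in
Theorem \ref{main}. Indeed, if $\ell=1$, then $b>0$ by \eqref{key}, and $\ell h\le2b$. If
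$\ell\ge2$, then $\ell h\le\ell(v+1)\le2(\ell-1)v+2$, because $(\ell-2)(v-1)\ge0$. Either way
\eqref{key} gives $\ell h\le2(aN+2)+2\le8aN$, in place of $\ell h\le12aN$.
\end{remark}

\end{document}
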